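\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\E{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\e{\varepsilon}
\def\hm{\mathsf{h}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}
\title{The Oscillating Dirichlet Problem in Stationary Ergodic Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study convex or concave fully nonlinear elliptic equations in which the operator and the Dirichlet data both oscillate and are only assumed to be stationary and ergodic. We prove that for all but countably many normal directions the half-space cell problem has, almost surely, a deterministic boundary layer tail, and we deduce homogenization in polyhedral domains. We then show that, unlike in periodic media, the cell problem does not govern curved domains. For Pucci's equation there is an isotropic mixing medium in which the solutions converge to a constant close to $0$ in every polyhedron, and to $1$ in every smooth uniformly convex domain. In a second such medium they have no limit in the ball.
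\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain. This paper concerns the limit as $\e\to0$ of the solutions of
\begin{equation}\label{eqn: eps}
\left\{
\begin{array}{lll}
F(D^2u^\e,\tfrac x\e,\omega)=0 & \hbox{ in } & \Omega\\[1mm]
u^\e=g(x,\tfrac x\e,\omega) & \hbox{ on } & \partial\Omega.
\end{array}\right.
\end{equation}
The operator $F$ is uniformly elliptic, positively homogeneous, and convex or concave in the Hessian. This covers linear non-divergence form operators and Hamilton-Jacobi-Bellman operators. The only probabilistic hypothesis on the pair $(F,g)$ is that it is stationary and ergodic. The assumptions are listed in Section \ref{sec: set up}.

\medskip

If the boundary data do not oscillate, ergodicity is enough for homogenization. This is due to Papanicolaou and Varadhan \cite{PV} for linear equations and to Caffarelli, Souganidis and Wang \cite{CSW} for nonlinear ones. Oscillating data create a boundary layer. Magnifying it at a boundary point with inner normal $\nu$ gives the cell problem
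\begin{equation}\label{eqn: cell}
\left\{
\begin{array}{lll}
F(D^2v,y,\omega)=0 & \hbox{ in } & \{y\cdot\nu>0\}\\[1mm]
v=\psi(y,\omega) & \hbox{ on } & \{y\cdot\nu=0\}.
\end{array}\right.
\end{equation}
There are two basic questions. Does the bounded solution $v$ tend to a constant, the \emph{boundary layer tail}, far from the boundary? If it does, are these constants the Dirichlet data of $\lim u^\e$?

\medskip

In periodic media the half-space problem was treated by Barles and Mironescu \cite{BM}. Feldman \cite{Fel} showed that the tails at irrational normals determine the limit of \eqref{eqn: eps} in any smooth domain with few rational normals, for instance in any uniformly convex one. The dependence of the tail on $\nu$ was analyzed by Feldman and Kim \cite{FK}. For periodic divergence form systems see G\'erard-Varet and Masmoudi \cite{GVM}.

\medskip

Work on random media has relied on quantitative decorrelation. Feldman, Kim and Souganidis \cite{FKS} used concentration inequalities to answer both questions positively when the data satisfy a strong mixing condition with sufficient decay and the operator does not oscillate. Estimates for linear divergence form boundary layers were obtained by Bella, Fischer, Josien and Raithel \cite{BFJR}. Three problems are raised in the introduction of \cite{FKS}: to find a hypothesis beyond periodicity which gives homogenization in most directions, to find a substitute for the subadditive quantity of \cite{CSW}, and to allow the operator to be random as well. The obstacle, noted in both \cite{Fel} and \cite{FKS}, is the lack of a boundary Alexandroff-Bakelman-Pucci estimate. The ergodic theorem controls the medium outside a set of small measure, and such a subset of the boundary can carry most of the harmonic measure \cite{Wu}.

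\medskip

We answer both basic questions in stationary ergodic media. The answer to the first is yes. Call $\nu$ an \emph{ergodic direction} if the translations orthogonal to $\nu$ act ergodically. All but countably many directions are ergodic (Lemma \ref{lem: countable}). In a periodic medium they are exactly the irrational ones.

\begin{thm}\label{thm: cell}\textup{(Solution of the cell problem)}
Let $F$ satisfy \textup{(F1)--(F5)}, let $\psi$ be stationary, bounded and uniformly continuous, and let $\nu$ be an ergodic direction. There is a constant $\overline\mu=\overline\mu(\psi,F,\nu)$ such that, almost surely, the bounded solution of \eqref{eqn: cell} satisfies
$$ \lim_{R\to\infty}\ \sup\big\{|v(y,\omega)-\overline\mu| : R\le|y|\le a\,y\cdot\nu\big\}=0\quad\hbox{ for every } a\ge1. $$
Moreover there is a probability density $k>0$, depending on $F$ and $\nu$ but not on $\psi$, such that the sequence $\E[k(\omega)\,v(s\nu,\tau_{-s\nu}\omega)]$, $s=0,1,2,\dots$, is monotone and converges to $\overline\mu$.
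\end{thm}

By a \emph{polyhedral domain} we mean a bounded Lipschitz domain whose boundary is contained in finitely many hyperplanes. We write $\Gamma$ for the set of boundary points lying on two or more of them, and $\nu_x$ for the inner normal at any other boundary point.

\begin{thm}\label{thm: poly}\textup{(Homogenization in polyhedral domains)}
Let $F$ and $g$ be as in Section \ref{subsec: assumptions} and let $\Omega$ be a polyhedral domain all of whose faces have ergodic normals. Then $u^\e$ converges in probability, locally uniformly in $\Omega$, to the unique bounded solution $\overline u\in C(\overline\Omega\setminus\Gamma)$ of
\begin{equation}\label{eqn: hom}
\left\{
\begin{array}{lll}
\overline F(D^2\overline u)=0 & \hbox{ in } & \Omega\\[1mm]
\overline u=\overline g(x):=\overline\mu(g(x,\cdot),F,\nu_x) & \hbox{ on } & \partial\Omega\setminus\Gamma,
\end{array}\right.
\end{equation}
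where $\overline F$ is the homogenized operator of \cite{CSW}.
\end{thm}

For curved domains the answer to the second question is no.

\begin{thm}\label{thm: counter}\textup{(Failure in general domains)}
Let $n\ge2$, $0<\lambda<\Lambda$ and $0<\delta_0<1$, and let $F=-\mathcal P^+$ be Pucci's operator. There are stationary, isotropic, mixing, $1$-Lipschitz random fields $\psi,\widetilde\psi:\R^n\to[0,1]$ with the following properties.
\begin{enumerate}[(i)]
\item For either field every direction is ergodic and the tail is a constant $\overline\mu\le\delta_0$ independent of $\nu$. In particular $u^\e\to\overline\mu$ in probability in every polyhedral domain.
\item With boundary data $\psi(x/\e)$, almost surely $u^\e\to1$ locally uniformly in every smooth, bounded, uniformly convex domain.
\item With boundary data $\widetilde\psi(x/\e)$ in the unit ball,
$$\liminf_{\e\to0}\E[u^\e(0)]\le\delta_0\quad\hbox{ and }\quad\limsup_{\e\to0}\E[u^\e(0)]=1.$$
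\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{thm: poly} applies to almost every rotation of a given polyhedral domain. Some restriction on the normals is necessary, as rational faces in periodic media show. We make no claim about operators which are neither convex nor concave.
\end{rem}

\begin{rem}
Mixing in Theorem \ref{thm: counter} is meant in the qualitative sense of ergodic theory. The theorem shows that the general domain results of \cite{Fel,FKS} do not extend to such media, however close $\Lambda/\lambda$ is to $1$. There are no exceptional directions in the example, the tail is continuous in $\nu$, and by isotropy the cell problem converges in probability at the same rate in all directions.
\end{rem}

Let us describe the proofs. If $F$ is concave then $v$ is a supersolution of a linear equation with stationary coefficients. We observe the medium from the points where the corresponding diffusion first hits successive hyperplanes. This is a Markov chain, and the main step is to show that it has an invariant measure $k\,d\PP$ equivalent to $\PP$. Averaging $v$ against this measure gives a monotone quantity, which takes the place of subadditivity. The density $k$ comes from an entropy bound for harmonic measure. To prove that bound we adapt the integration by parts of Kenig and Pipher \cite{KP}, with their Carleson condition imposed on local averages of the coefficients. These averages form a martingale, so the condition holds automatically in the mean. The use of homogenized coefficients in such a condition appears, for locally periodic divergence form operators, in the work of David, Gloria, Mayboroda and Qi \cite{DGMQ}.

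For Theorem \ref{thm: counter} we build a pattern whose tail is small except for normals in a set of small measure. That set is nevertheless large from the point of view of the nonlinear equation. A uniformly convex boundary has normals in every direction, so it sees the exceptional set however the pattern is rotated. A hyperplane which crosses many randomly rotated grains of the pattern rarely sees it. The lacunary sums we use go back to Wolff's gap series for the $p$-Laplacian \cite{Wol}. Superposing independent structures at infinitely many scales is in the spirit of Ziliotto's counterexample for Hamilton-Jacobi equations \cite{Zil}.

\subsection{Outline of the Paper}
Section \ref{sec: set up} collects the assumptions and the known results we use. Section \ref{sec: entropy} proves the entropy bound, which is linear and deterministic. Theorems \ref{thm: cell}, \ref{thm: poly} and \ref{thm: counter} are proved in Sections \ref{sec: cell}, \ref{sec: poly} and \ref{sec: counter} respectively.

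\section{Set Up}\label{sec: set up}

\subsection{Notations}
A constant is universal if it depends only on $n$ and the ellipticity constants $\lambda,\Lambda$. Unless stated otherwise $C$ and $c$ are positive and universal. We write
$$ y=(y',y_n),\qquad P=\{y_n>0\},\qquad \Delta_t=(-t,t)^{n-1}\times\{0\}\subset\partial P. $$
For a ball $B$, $\theta B$ is the concentric ball with $\theta$ times the radius, and $\|f\|_{\underline L^p(B)}=(|B|^{-1}\int_B|f|^p)^{1/p}$ for $p>0$.

\subsection{Ergodic Directions}
Let $(\Xi,\mathcal F,\PP)$ be a countably generated probability space with a jointly measurable, measure preserving, ergodic action $(\tau_y)_{y\in\R^n}$. A random field $f$ is stationary if $f(y+z,\omega)=f(y,\tau_z\omega)$.

\begin{DEF}
A direction $\nu\in S^{n-1}$ is \emph{ergodic} if every $f\in L^2(\PP)$ which is invariant under $\tau_y$ for all $y\perp\nu$ is constant.
\end{DEF}

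The following observation goes back to Pugh and Shub \cite{PS}.

\begin{lem}\label{lem: countable}
At most countably many directions fail to be ergodic.
\end{lem}
\begin{proof}
Let $\Pi_\nu$ be the orthogonal projection of $L^2(\PP)$ onto the $\nu^\perp$-invariant functions of mean zero. These projections commute. If $\nu'\ne\pm\nu$ then the range of $\Pi_\nu\Pi_{\nu'}$ consists of $\R^n$-invariant functions of mean zero, so $\Pi_\nu\Pi_{\nu'}=0$. As $L^2(\PP)$ is separable, only countably many $\Pi_\nu$ are nonzero.
\end{proof}

\subsection{Assumptions on the Operators and the Data}\label{subsec: assumptions}
We assume the following for all symmetric matrices $M,N$, all $y,z\in\R^n$ and all $\omega$.
\begin{enumerate}[(F1)]
\item $|F(M,y,\omega)-F(M,z,\omega)|\le C_0\|M\||y-z|$ for some constant $C_0$.
\item $\lambda\Tr N\le F(M,y,\omega)-F(M+N,y,\omega)\le\Lambda\Tr N$ if $N\ge0$.
\item $F(M,\cdot,\cdot)$ is a stationary random field.
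\item $F(tM,y,\omega)=tF(M,y,\omega)$ for $t>0$.
\item Either $F(\cdot,y,\omega)$ is concave for all $(y,\omega)$, or it is convex for all $(y,\omega)$.
\end{enumerate}
The data $g(x,y,\omega)$ are bounded, stationary in $y$, and uniformly continuous in $(x,y)$ with a modulus $\varpi$ independent of $\omega$.

Replacing $F(M)$ by $-F(-M)$ and changing the sign of the solutions, we may and will assume that $F$ is concave. Let $\gamma$ be the standard Gaussian measure on symmetric matrices and put
$$ A(y,\omega)=-\int D_MF(M,y,\omega)\,d\gamma(M)=-\int M\,F(M,y,\omega)\,d\gamma(M). $$
The first formula gives $\lambda I\le A\le\Lambda I$, and the second shows that $A$ is stationary and Lipschitz in $y$. Concavity and homogeneity give $F(N)\le\Tr(D_MF(M)N)$ for almost every $M$. Hence
\begin{equation}\label{eqn: linear bound}
F(N,y,\omega)\le-\Tr(A(y,\omega)N).
\end{equation}
So every solution of $F(D^2v,y,\omega)=0$ satisfies $Lv\le0$, where $Lv:=\Tr(AD^2v)$.

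\subsection{Maximal Operators, Comparison and Regularity}
The Pucci operators are $\mathcal P^+(M)=\Lambda\Tr M_+-\lambda\Tr M_-$ and $\mathcal P^-(M)=-\mathcal P^+(-M)$. Under (F1)--(F5) viscosity solutions are $C^2$ in the interior, and the difference $w$ of two solutions satisfies $\mathcal P^-(D^2w)\le0\le\mathcal P^+(D^2w)$. For these inequalities we use freely the Harnack and weak Harnack inequalities, the local maximum principle in $L^p$ for any $p>0$, and the interior and boundary H\"older estimates; see \cite{CC}. We also use two standard barrier estimates. The first is a form of the localization lemma of \cite{Fel}.

\begin{lem}\label{lem: barriers}
\begin{enumerate}[(i)]
\item Let $D\subset P$ be open and let $w\le1$ be continuous on $\overline D\cap B_r$. If $\mathcal P^+(D^2w)\ge0$ in $D\cap B_r$ and $w\le0$ on $\partial D\cap B_r$, then $w\le Cy_n/r$ in $D\cap B_{r/2}$.
\item Let $p\ge0$ satisfy $\mathcal P^-(D^2p)\le0$ in $P$. If $p\ge1$ on a ball of radius $\sigma r$ contained in $P\cap B_{2r}$, then $p\ge c(\sigma)y_n/r$ in $P\cap\overline B_{2r}$.
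\end{enumerate}
\end{lem}

Letting $r\to\infty$ in (i) gives the maximum principle for bounded functions in any open subset of a half-space. In particular \eqref{eqn: cell} has a unique bounded solution. Solutions depend continuously on the operator and the data, so they are measurable in $\omega$.

We quote two homogenization theorems. The second is used only for Theorem \ref{thm: counter}(iii).

\begin{thm}[\cite{CSW}]\label{thm: CSW}
There is a deterministic uniformly elliptic operator $\overline F(M)$ such that, almost surely, every locally uniform limit of solutions of $F(D^2u^\e,x/\e,\omega)=0$ along a sequence $\e\to0$ is a viscosity solution of $\overline F(D^2u)=0$.
\end{thm}

\begin{thm}[\cite{FKS}]\label{thm: FKS}
Let $F=F(M)$ be deterministic, uniformly elliptic, positively homogeneous and concave, and let $\Omega$ be smooth and bounded. Let $g=\psi(y,\omega)$ be stationary, bounded and Lipschitz, with a finite range of dependence. Then $u^\e$ converges in probability, locally uniformly, to the solution of $F(D^2\overline u)=0$ with boundary data $\overline\mu(\psi,F,\nu_x)$.
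\end{thm}

\subsection{Adjoint Solutions}\label{subsec: adjoint}
Let $A$ be smooth with $\lambda I\le A\le\Lambda I$. There is a smooth function $m>0$ on $\R^n$ with $\partial_{ij}(A_{ij}m)=0$ \cite{Esc}. Write $m(E)=\int_Em$, and let $\widetilde L\phi=m^{-1}\partial_{ij}(A_{ij}m\phi)$ be the formal adjoint of $L$ in $L^2(m)$. It is elliptic and has no zeroth order term. The following hold with universal constants.
\begin{enumerate}[(M1)]
\item (Fabes and Stroock \cite{FS}.) The weight $m$ is doubling and satisfies a reverse H\"older inequality, so it is an $A_\infty$ weight. In particular there is a universal $p_0\in(0,1)$ such that $\|f\|_{\underline L^{p_0}(B)}\le C\,m(B)^{-1}\int_B|f|m$ for every ball or cube $B$.
\item (Bauman \cite{Bau}; see also \cite{FGMS,Esc}.) If $\phi\ge0$ and $\widetilde L\phi=0$ in a ball $B$, then $\sup_{\frac12B}\phi\le C\inf_{\frac12B}\phi$.
\end{enumerate}

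\section{An Entropy Bound for Harmonic Measure}\label{sec: entropy}

In this section $A$ is deterministic and Lipschitz, $\lambda I\le A\le\Lambda I$, and $\hm^y$ is the $L$-harmonic measure of $P$ with pole $y$. Thus $y\mapsto\int g\,d\hm^y$ is the bounded solution of $Lu=0$ in $P$ with data $g$. Define
\begin{equation}\label{eqn: K}
K_t(A)=\sup_g\left\{\frac1{|\Delta_t|}\int_{\Delta_t}\log g-\log\int g\,d\hm^{te_n}\right\}\ge0,
\end{equation}
where $g>0$ runs over the continuous functions on $\partial P$ with $\log g$ bounded. By approximation in $L^1$ of both measures, the supremum is unchanged if Borel functions are admitted. This quantity is the relative entropy of normalized surface measure on $\Delta_t$ with respect to $\hm^{te_n}$.

\begin{prop}\label{prop: entropy}
For every $t>0$, $\ \frac1t\int_0^tK_t(A(\cdot+se_n))\,ds\le C$.
\end{prop}

By scaling we may take $t=1$. As a supremum of continuous functionals, $K_1$ is lower semicontinuous under locally uniform convergence of $A$. By Fatou's lemma we may therefore assume for the rest of this section that $A$ is smooth. Let $m$ and $\widetilde L$ be as in Section \ref{subsec: adjoint}.

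\begin{lem}\label{lem: adjoint}
There is a universal $\alpha\in(0,1)$ such that if $|\widetilde L\phi|\le1$ in $B_2$ and $\phi=0$ on $\partial B_2$, then $\|\phi\|_{C^\alpha(B_1)}\le C$.
\end{lem}
\begin{proof}
For a ball $B$ of radius $r$ let $e_B$ and $w_B$ vanish on $\partial B$ and solve $-\widetilde Le_B=1=-Lw_B$ in $B$. Then $\int_Be_Bm=\int_Bw_Bm\le Cr^2m(B)$. The function $e_B-e_{\frac12B}$ is nonnegative and annihilated by $\widetilde L$ in $\frac12B$. By (M2) and doubling, its value at the center is at most $Cr^2$. Summing over the balls $2^{-i}B$ gives $e_B\le Cr^2$ at the center of $B$. Since $B\subset B_{2r}(x)$ for $x\in B$, the same bound holds on all of $B$.

It follows that $|\phi|\le C$, and that in any ball $B\subset B_2$ of radius $r$ the function $\phi$ is within $Cr^2$ of a solution of $\widetilde Lh=0$. By (M2), $\osc_{\frac12B}\phi\le(1-c)\osc_B\phi+Cr^2$. Iterating gives the H\"older bound.
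\end{proof}

We decrease $\alpha$ so that it is also a H\"older exponent for solutions of $Lu=f\in L^\infty$. For a ball $B$ of radius $r$ we measure the distance from $A$ to the constants in a weak norm,
$$ \kappa(B)=\min_{\lambda I\le\overline A\le\Lambda I}\ \sup_\Phi\ \frac1{m(B)}\left|\int\Tr\big((A-\overline A)\Phi\big)\,m\right|. $$
Here $\overline A$ is a constant matrix, and $\Phi$ runs over matrix fields compactly supported in $B$ with $\|\Phi\|_\infty+r^\alpha[\Phi]_{C^\alpha}\le1$. Let $A_B$ be a minimizer. Clearly $\kappa\le C$. If $B'\subset B$ have comparable radii, then
\begin{equation}\label{eqn: nested}
\kappa(B')+\|A_{B'}-A_B\|\le C\kappa(B).
\end{equation}
The first term is bounded using the doubling property, and the second by testing with a constant matrix times a cutoff for $B'$.

\begin{lem}\label{lem: carleson}
For every $R>0$, $\ \int_0^R\int_{B_R}\kappa(B_r(x))^2\,dx\,\frac{dr}r\le CR^n$.
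\end{lem}
\begin{proof}
There are $3^n$ dyadic grids such that every ball lies in a cube of comparable size from one of them. Fix a grid. Let $\ell(Q)$ be the side of $Q$, let $a_Q$ be the $m$-average of $A$ over $Q$, and let $D_Q=\sum(a_{Q'}-a_Q)1_{Q'}$, summed over the children $Q'$ of $Q$. The $D_Q$ have $m$-mean zero and are orthogonal in $L^2(m)$, and $A-a_Q=\sum_{Q'\subseteq Q}D_{Q'}$ on $Q$. Put
$$ \kappa_Q^2=\frac1{m(Q)}\sum_{Q'\subseteq Q}\Big(\frac{\ell(Q')}{\ell(Q)}\Big)^\alpha\|D_{Q'}\|_{L^2(m)}^2. $$
If $B\subset Q$ have comparable sizes and $\Phi$ is admissible for $B$, then
$$ \Big|\int\Tr(D_{Q'}\Phi)\,m\Big|\le C\Big(\frac{\ell(Q')}{\ell(Q)}\Big)^\alpha m(Q')^{1/2}\|D_{Q'}\|_{L^2(m)}. $$
Summing and using Cauchy-Schwarz gives $\kappa(B)\le C\kappa_Q$. So it suffices to prove $\sum_{Q\subseteq Q_0}\kappa_Q^2|Q|\le C|Q_0|$ for every dyadic $Q_0$.

By orthogonality, $\sum_{Q\subseteq Q_0}\kappa_Q^2m(Q)\le Cm(Q_0)$. By Chebyshev's inequality and (M1), there is a universal $N$ such that $\sum_{Q\subseteq Q_0}\kappa_Q^21_Q>N$ on at most half of $Q_0$, in Lebesgue measure. Select the maximal cubes $Q'$ with $\sum_{Q'\subseteq Q\subseteq Q_0}\kappa_Q^2>N$. They cover at most half of $Q_0$, and the cubes contained in none of them contribute at most $N|Q_0|$ to $\sum\kappa_Q^2|Q|$. Repeating this inside each selected cube bounds the whole sum by $2N|Q_0|$.
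\end{proof}

Since only the square of $\kappa$ is summable, we need an approximation of solutions whose error is linear in $\kappa$.

\begin{lem}\label{lem: approx}
There is a universal $\theta>0$ with the following property. If $Lu=0$ in a ball $B$, there is a solution of $\Tr(A_BD^2h)=0$ in $\frac12B$ such that
$$ \|u-h\|_{\underline L^{p_0}(\frac12B)}\le C\kappa(B)\osc_Bu,\qquad \sup_{\frac12B}|u-h|\le C\kappa(B)^\theta\osc_Bu. $$
\end{lem}
\begin{proof}
Assume $B=B_1$, $|u|\le\osc_Bu=1$ and $0<\kappa:=\kappa(B)\le1$. (If $\kappa=0$ take $h=u$, and if $\kappa>1$ take $h$ constant.)

1. For $\Phi\in C_c^\infty(B_1)$ let $\pi=\pi[\Phi]$ solve $-L\pi=\Tr((A-A_B)\Phi)$ in $B_2$ with $\pi=0$ on $\partial B_2$. Given a smooth $f$ with $|f|\le1$, solve $-\widetilde L\phi=f$ in $B_2$ with zero boundary data. Then $\int\pi fm=\int\Tr((A-A_B)\phi\Phi)m$. By Lemma \ref{lem: adjoint} and the definition of $\kappa$ we get the first of the bounds
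\begin{equation}\label{eqn: pi}
\frac1{m(B_1)}\int_{B_2}|\pi|\,m\le C\kappa\|\Phi\|_{C^1},\qquad \sup_{B_1}|\pi|\le C\kappa^{\theta_0}\|\Phi\|_{C^1}.
\end{equation}
The second, with a universal $\theta_0\in(0,1)$, follows by interpolation. Indeed $\|\pi\|_{C^\alpha(B_{3/2})}\le C\|\Phi\|_\infty$, and by doubling a ball of radius $r<\frac12$ centered in $B_1$ has $m$-measure at least $cr^Cm(B_1)$.

\medskip

2. Put $\theta=\alpha\theta_0/8$, $N=\lceil1/\theta\rceil$ and $\rho=1/(4N)$. Suppose $Lw=0$ and $|w|\le1$ in $B_{r+\rho}$, where $\frac12\le r\le1-\rho$. Let $h$ solve $\Tr(A_BD^2h)=0$ in $B_r$ with $h=w$ on $\partial B_r$. For $0<\eta\le\rho$ let $\zeta_\eta$ be a cutoff equal to $1$ on $B_{r-\eta}$ and supported in $B_{r-\eta/2}$, and let $\pi_\eta=\pi[\zeta_\eta D^2h]$. Then
$$ \|\zeta_\eta D^2h\|_{C^1}\le C\eta^{-3}\quad\hbox{ and }\quad L(h+\pi_\eta)=0\ \hbox{ in } B_{r-\eta}. $$
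The H\"older estimates give $|w-h|\le C\eta^{\alpha/2}$ in $\overline B_r\setminus B_{r-\eta}$. The maximum principle for $w-h-\pi_\eta$ and \eqref{eqn: pi} give $|w-h|\le C(\eta^{\alpha/2}+\kappa^{\theta_0}\eta^{-3})$ in $B_r$. With $\eta=\rho\kappa^{\theta_0/4}$ this is at most $C\kappa^\theta$. Now using $\eta=\rho$, we can write
$$ w=h+\pi_\rho+w',\quad\hbox{ where } Lw'=0 \hbox{ and } |w'|\le C\kappa^\theta \hbox{ in } B_{r-\rho}. $$

\medskip

3. Apply step 2 to $u$, then to the remainder, and so on, $N$ times in all. Each application reduces the radius by $2\rho$. In $B_{1/2}$ this writes $u$ as the sum of a solution $h$ of the constant coefficient equation, a function $\pi[\Phi]$ with $\|\Phi\|_{C^1}\le C$, and a remainder bounded by $C\kappa^{N\theta}\le C\kappa$. We conclude by \eqref{eqn: pi} and (M1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: entropy}]
Write $x=(x',t)$ for points of $P$, $\kappa(x)=\kappa(B_{t/2}(x))$, and $D_\sigma=(-1,1)^{n-1}\times(\sigma,1)$. We will show that
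\begin{equation}\label{eqn: K bound}
K_1(A)\le C+C\int_{D_0}\kappa(x)^2\,\frac{dx}t.
\end{equation}
Applying this to $A(\cdot+se_n)$ and $m(\cdot+se_n)$, integrating over $s\in(0,1)$ and using Lemma \ref{lem: carleson} then proves the proposition.

Let $g$ be continuous and admissible in \eqref{eqn: K}, and let $u(x)=\int g\,d\hm^x$. Define the relative oscillation $o(x)=u(x)^{-1}\osc_{B_{t/10}(x)}u$. By Harnack's inequality $o\le C$.

\medskip

1. We first replace $u$ by a smoother function. Choose balls $B^i=B_{t_i/100}(x_i)$ with bounded overlap such that the $\frac18B^i$ cover $P$. Choose a partition of unity $\chi_i$ supported in $\frac14B^i$ with $|D^l\chi_i|\le Ct_i^{-l}$ for $l\le2$. If $\kappa(B^i)$ is below a small universal threshold, let $h_i$ be given by Lemma \ref{lem: approx}. Otherwise let $h_i=u(x_i)$. In both cases $\Tr(A_{B^i}D^2h_i)=0$ and $cu\le h_i\le Cu$ in $\frac12B^i$, and
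$$ \osc_{\frac12B^i}h_i\le C\osc_{B^i}u,\qquad \|u-h_i\|_{\underline L^{p_0}(\frac12B^i)}\le C\kappa(B^i)\osc_{B^i}u. $$
Let $x\in\frac14B^i\cap\frac14B^j$. By \eqref{eqn: nested}, $\|A_{B^i}-A_{B^j}\|\le C\kappa(x)$. In a ball $B_{ct}(x)$ the function $h_i-h_j$ solves
$$ \Tr(A_{B^i}D^2(h_i-h_j))=\Tr((A_{B^j}-A_{B^i})D^2h_j), $$
and its $\underline L^{p_0}$ norm there is at most $C\kappa(x)o(x)u(x)$. The local maximum principle and the interior estimates for constant coefficients give, at the point $x$,
$$ t^l|D^l(h_i-h_j)|\le C\kappa\,o\,u\quad(l=0,1,2),\qquad t^l|D^lh_j|\le C\,o\,u\quad(l=1,2). $$
Set $U=\sum\chi_ih_i$ and $\overline A=\sum\chi_iA_{B^i}$. Writing $U=h_j+\sum\chi_i(h_i-h_j)$ near $x$, we find $cu\le U\le Cu$, $t|DU|\le C\,o\,u$ and $t^2|\Tr(\overline AD^2U)|\le C\kappa\,o\,u$. Therefore $V=\log U$ and $b=\overline A/\overline A_{nn}$ satisfy
\begin{equation}\label{eqn: V}
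|V-\log u|\le C,\quad t|DV|\le Co,\quad t|Db|\le C\kappa,\quad \Tr(bD^2V)+c|DV|^2\le C\frac{\kappa\,o}{t^2}.
\end{equation}

\medskip

2. Conversely $DV$ controls $o$. Let $W=B_{t/5}(x)$ and let $U_W$ be the mean of $U$ on $W$. By the local maximum principle, step 1 and the Poincar\'e inequality,
$$ \osc_{B_{t/10}(x)}u\le C\|u-U_W\|_{\underline L^{p_0}(W)}\le C\kappa(x)u(x)+Ct\|DU\|_{\underline L^2(W)}. $$
Hence $o(x)\le C\kappa(x)+Ct\|DV\|_{\underline L^2(W)}$. The union $D_\sigma'$ of the balls $W$ over $x\in D_\sigma$ satisfies $\int_{D_\sigma'\setminus D_\sigma}dx/t\le C$, uniformly in $\sigma$. Since $t|DV|\le C$, Fubini's theorem gives
\begin{equation}\label{eqn: o}
\int_{D_\sigma}o^2\,\frac{dx}t\le C+C\int_{D_\sigma}\kappa^2\,\frac{dx}t+C\int_{D_\sigma}t|DV|^2\,dx.
\end{equation}

\medskip

3. Multiply the last inequality in \eqref{eqn: V} by $t$ and integrate over $D_\sigma$. Since $b_{nn}=1$ and $tV_{tt}=(tV_t-V)_t$, the term with two vertical derivatives contributes $\int_{\Delta_1}(V(x',\sigma)-V(x',1))\,dx'+O(1)$. Every other term of $\Tr(bD^2V)$ contains a horizontal derivative, which we integrate by parts. The lateral boundary terms are $O(1)$ because $t|DV|\le C$. The interior terms are bounded by $C\int t|Db||DV|\le C\int\kappa\,o/t$. Thus
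$$ \int_{\Delta_1}\big(V(x',\sigma)-V(x',1)\big)dx'+c\int_{D_\sigma}t|DV|^2\,dx\le C+C\int_{D_\sigma}\kappa\,o\,\frac{dx}t. $$
By Young's inequality and \eqref{eqn: o}, the last term is at most $c\int_{D_\sigma}t|DV|^2+C\int_{D_0}\kappa^2/t+C$, with the same $c$ as on the left. Finally $|V-\log u|\le C$, and $u(x',1)\le Cu(e_n)$ by Harnack's inequality. Letting $\sigma\to0$ gives \eqref{eqn: K bound}.
\end{proof}

\section{The Cell Problem}\label{sec: cell}

We now prove Theorem \ref{thm: cell}. Choose coordinates in which $\nu=e_n$, and normalize so that $0\le\psi\le1$. Let $A$ be the field in \eqref{eqn: linear bound}, and $\hm^y_\omega$ its harmonic measure in $P$. By stationarity and Proposition \ref{prop: entropy},
\begin{equation}\label{eqn: EK}
\E[K_t(A)]\le C\quad\hbox{ for every } t>0.
\end{equation}
Suppose that a Borel set $E\subset\partial P$ fills at least a fraction $\theta>0$ of $\Delta_t$. Test \eqref{eqn: K} with $g=\sigma+1_E$, where $\sigma\in(0,1]$ and $\sigma\ge\hm^{te_n}_\omega(E)$. This gives $(1-\theta)\log\sigma-\log(2\sigma)\le K_t$, that is $\theta\log(1/\sigma)\le K_t+\log2$. By \eqref{eqn: EK} and Markov's inequality, for each $t$ the following holds with probability at least $3/4$, for all $E$ and $\theta$ simultaneously:
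\begin{equation}\label{eqn: sets}
|E\cap\Delta_t|\ge\theta|\Delta_t|\quad\Longrightarrow\quad\hm_\omega^{te_n}(E)\ge e^{-C/\theta}.
\end{equation}

\subsection{The Invariant Measure}
For bounded measurable $f:\Xi\to\R$ define $T_tf$ by
$$ T_tf(\tau_{te_n}\omega)=\int_{\partial P}f(\tau_z\omega)\,d\hm_\omega^{te_n}(z),\qquad T_0f=f. $$
By stationarity, $y\mapsto T_{y_n}f(\tau_y\omega)$ is the bounded solution of $Lu=0$ in $P$ with data $f(\tau_z\omega)$. Restricting this solution to $\{y_n>s\}$ shows that $T_{t+s}=T_tT_s$.

Since $A$ is Lipschitz, $\hm^y_\omega$ is absolutely continuous with respect to surface measure. This is classical, and is also a special case of \cite{KP}. By Fubini's theorem, $f=0$ almost surely then implies $T_tf=0$ almost surely. Hence $T_t$ is dual to a positive operator $T_t^*$ on $L^1(\PP)$ which preserves integrals. The next lemma follows a classical pattern in ergodic theory, cf.\ Neveu \cite{Nev}.

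\begin{lem}\label{lem: invariant}
There is $k\in L^1(\PP)$ with $k>0$ almost surely, $\E[k]=1$ and $T_1^*k=k$.
\end{lem}
\begin{proof}
By Jensen's inequality, \eqref{eqn: K} and \eqref{eqn: EK}, whenever $\log f$ is bounded we have
$$ \log\E[T_tf]\ge\E[\log T_tf]\ge\E[\log f]-C. $$
Let $k_t=T_t^*1$ and take $f=1/\max\{\sigma,\min\{k_t,1\}\}$. Then $\E[T_tf]=\E[k_tf]\le2$. Letting $\sigma\to0$ gives $\E[\log_+(1/k_t)]\le C$.

The averages $\overline k_N=\frac1N\sum_{t=1}^Nk_t$ are probability densities and $\|T_1^*\overline k_N-\overline k_N\|_{L^1}\le2/N$. Koml\'os' theorem \cite{Kom} states that a bounded sequence in $L^1$ has a subsequence whose Ces\`aro means converge almost surely. Call these means $k^{(j)}$ and their limit $k$. After passing to a further subsequence, $T_1^*k^{(j)}-k^{(j)}\to0$ almost surely.

Convexity and Fatou's lemma give $\E[\log_+(1/k)]\le C$ and $\E[k]\le1$, so $k$ is positive and integrable. Letting $j\to\infty$ in $T_1^*\inf_{i\ge j}k^{(i)}\le\inf_{i\ge j}T_1^*k^{(i)}$ gives $T_1^*k\le k$. Both sides have the same integral, so they are equal. It remains to normalize $k$.
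\end{proof}

Write $\Q[Z]=\E[kZ]$, so that $\Q[T_tf]=\Q[f]$ for $t\in\N$. Since $k>0$, there is $q>0$ such that for every random variable $Z\ge0$ and every $\sigma>0$,
\begin{equation}\label{eqn: q}
\PP(Z\ge\sigma)\ge\tfrac12\quad\Longrightarrow\quad\Q[Z]\ge q\sigma.
\end{equation}

\subsection{Convergence in Probability}
Let $f_s(\omega)=v(se_n,\tau_{-se_n}\omega)$ for $s\ge0$. By uniqueness, $v(y,\omega)=f_{y_n}(\tau_y\omega)$. Since $Lv\le0$, comparison in $\{y_n>s\}$ gives
\begin{equation}\label{eqn: super}
f_{s+t}\ge T_tf_s.
\end{equation}
Therefore $\Q[f_s]$ is nondecreasing along the integers $s\ge0$. We define $\overline\mu$ to be its limit. This gives the last assertion of Theorem \ref{thm: cell}.

\begin{lem}\label{lem: in prob}
If $e_n$ is an ergodic direction, then $\Q[|f_s-\overline\mu|]\to0$ as $s\to\infty$ through the integers.
\end{lem}
\begin{proof}
Let $s,t\in\N$. Put $a_s=\Q[(1-f_s)^2]$ and $Z_{s,t}=T_t(f_s^2)-(T_tf_s)^2\ge0$. By \eqref{eqn: super} and $0\le f_s\le1$,
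$$ (1-f_{s+t})^2\le(1-T_tf_s)^2=T_t\big((1-f_s)^2\big)-Z_{s,t}. $$
So $a_s$ decreases to a limit $a_\infty$, and $\Q[Z_{s,t}]\le a_s-a_\infty$ for all $t$.

Let $b_s$ be a median of $f_s$ under $\PP$. Fix $\eta,\theta>0$ and suppose that $\PP(|f_s-b_s|\ge\eta)\ge4\theta$. Then there are events $G_1,G_2$, each of probability at least $2\theta$, such that the values of $f_s$ on $G_1$ differ from those on $G_2$ by at least $\eta$. Let $E_i(\omega)=\{z\in\partial P:\tau_z\omega\in G_i\}$. By the mean ergodic theorem for horizontal translations, if $t$ is large then with probability at least $3/4$ each $E_i$ fills a fraction at least $\theta$ of $\Delta_t$. Now $Z_{s,t}(\tau_{te_n}\omega)$ is the variance of $z\mapsto f_s(\tau_z\omega)$ under $\hm_\omega^{te_n}$. By \eqref{eqn: sets}, with probability at least $1/2$,
$$ Z_{s,t}(\tau_{te_n}\omega)\ge\eta^2\,\hm_\omega^{te_n}(E_1)\,\hm_\omega^{te_n}(E_2)\ge\eta^2e^{-C/\theta}. $$
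Since $\tau_{te_n}$ preserves $\PP$, \eqref{eqn: q} gives $a_s-a_\infty\ge q\eta^2e^{-C/\theta}$. This is impossible for large $s$. Hence $f_s-b_s\to0$ in probability, and so in $L^1(k\,d\PP)$. In particular $b_s\to\overline\mu$.
\end{proof}

\subsection{Almost Sure Convergence}
The last step is a maximal inequality, in the spirit of the comparison between nontangential and Brownian maximal functions in \cite{BGS}.

\begin{proof}[Proof of Theorem \ref{thm: cell}]
Fix $a\ge1$ and $\eta>0$. Let $G$ be the event that $|v-\overline\mu|>2\eta$ at arbitrarily distant points of the cone $\{|y|\le ay_n\}$. Suppose that $\PP(G)=4\theta>0$. For $s\in\N$ and $t\ge0$ define
$$ p_t=f_{s+t}-T_tf_s+T_t|f_s-\overline\mu|,\qquad p(y,\omega)=p_{y_n}(\tau_y\omega). $$
The function $p$ is bounded and continuous on $\overline P$, and $Lp\le0$. By \eqref{eqn: super} we have $p_t\ge|f_{s+t}-\overline\mu|$, that is
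$$ p(y,\omega)\ge|v(y+se_n,\tau_{-se_n}\omega)-\overline\mu|. $$
By invariance,
\begin{equation}\label{eqn: p small}
\Q[p_t]\le\overline\mu-\Q[f_s]+\Q[|f_s-\overline\mu|]\le2\Q[|f_s-\overline\mu|]\quad\hbox{ for } t\in\N.
\end{equation}

If $\tau_{-se_n}\omega\in G$, the interior H\"older estimate for $v$ gives points $y$, arbitrarily far away in $\{|y|\le2ay_n\}$, such that $p\ge\eta$ on $B_{\sigma|y|}(y)\subset P$, with $\sigma=\sigma(a,\eta)>0$. By Lemma \ref{lem: barriers}(ii) there is then an integer $r\ge1$ for which
\begin{equation}\label{eqn: marked}
p(y)\ge c_1y_n/r\quad\hbox{ in } P\cap\overline B_{2r}(x)
\end{equation}
holds with $x=0$. Here $c_1=c_1(a,\eta)>0$ does not depend on $s$. Call $x\in\partial P$ \emph{marked} if \eqref{eqn: marked} holds for some integer $r=r_x\le r_0$. Choose $r_0=r_0(s)$ so large that the origin is marked with probability at least $2\theta$. The set of marked points is stationary under horizontal translations. So for a large integer $t>2r_0$, with probability at least $1/2$, it fills a fraction at least $\theta$ of $\Delta_t$ and \eqref{eqn: sets} holds. We work on this event.

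Vitali's lemma gives finitely many marked points $x_i\in\Delta_t$, with radii $r_i$, such that the balls $B_{3r_i}(x_i)$ are disjoint and $E=\partial P\cap\bigcup B_{r_i}(x_i)$ fills a fraction at least $c\theta$ of $\Delta_t$. The solution $w(y)=\hm^y_\omega(E)$ is at most $1$ and vanishes on $\partial P\cap B_{3r_i}(x_i)\setminus\overline B_{r_i}(x_i)$. By Lemma \ref{lem: barriers}(i), $w\le Cy_n/r_i$ on $P\cap\partial B_{2r_i}(x_i)$. By \eqref{eqn: marked}, $p\ge cc_1w$ on the boundary of $P\setminus\bigcup\overline B_{2r_i}(x_i)$, and hence throughout this set. Therefore
$$ p_t(\tau_{te_n}\omega)=p(te_n,\omega)\ge cc_1e^{-C/\theta} $$
with probability at least $1/2$. By \eqref{eqn: q} and \eqref{eqn: p small}, $2\Q[|f_s-\overline\mu|]\ge qcc_1e^{-C/\theta}$ for every $s$. This contradicts Lemma \ref{lem: in prob}. So $\PP(G)=0$, and we conclude by taking countably many $a$ and $\eta$.
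\end{proof}

\begin{rem}\label{rem: constant}
If $F=F(M)$ is deterministic and concave, then $A$ is constant, $T_t$ preserves $\PP$, and $k=1$. In that case $\E[\psi(0)]\le\E[v(s\nu)]\nearrow\overline\mu$.
\end{rem}

\section{Homogenization in Polyhedral Domains}\label{sec: poly}

As in \cite{Fel}, we need a comparison principle in which part of the boundary is ignored. For the edges of a polyhedron there is a direct argument.

\begin{lem}\label{lem: edges}
Let $\Omega$ be polyhedral. Let $w\in C(\overline\Omega\setminus\Gamma)$ be bounded, with $\mathcal P^+(D^2w)\ge0$ in $\Omega$ and $w\le0$ on $\partial\Omega\setminus\Gamma$. Then $w\le0$.
\end{lem}
\begin{proof}
Constants here may depend on $\Omega$. Suppose $M=\sup w>0$. Let $x\in\Omega$ and $d=\dist(x,\partial\Omega)$. The set $\partial\Omega\cap B_{2d}(x)$ has surface measure at least $cd^{n-1}$. Since $\Gamma$ lies in finitely many planes of codimension two, the part of this set within $\sigma d$ of $\Gamma$ has measure at most $C\sigma d^{n-1}$. So there is $z\in\partial\Omega\cap B_{2d}(x)$ with $\dist(z,\Gamma)\ge cd$. The boundary H\"older estimate gives $w\le M/2$ in $\Omega\cap B_{c'd}(z)$. The weak Harnack inequality for $M-w$, applied along a chain of a bounded number of balls, then gives $M-w(x)\ge c''M$. Taking the supremum over $x$ is a contradiction.
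\end{proof}

The difference of two viscosity solutions of $\overline F(D^2u)=0$ satisfies the Pucci inequalities \cite[Theorem 5.3]{CC}. So \eqref{eqn: hom} has at most one bounded solution.

\begin{proof}[Proof of Theorem \ref{thm: poly}]
For $x\in\partial\Omega\setminus\Gamma$ let $v_x$ solve \eqref{eqn: cell} with $\nu=\nu_x$ and $\psi=g(x,\cdot)$. Put
$$ v_x^\e(z)=v_x\big(\tfrac{z-x}\e,\tau_{x/\e}\omega\big). $$
This function solves the equation in \eqref{eqn: eps} in the half-space $\{(z-x)\cdot\nu_x>0\}$, with data $g(x,z/\e,\omega)$. Since $\tau_{x/\e}$ preserves $\PP$, Theorem \ref{thm: cell} shows that $v_x^\e\to\overline g(x)$ in probability, locally uniformly in the open half-space. If $r$ is so small that $\Omega\cap B_r(x)$ is a half ball, Lemma \ref{lem: barriers}(i) gives
\begin{equation}\label{eqn: face}
|u^\e(z)-v_x^\e(z)|\le\varpi(r)+C\|g\|_\infty|z-x|/r\quad\hbox{ in }\Omega\cap B_{r/2}(x).
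\end{equation}
By comparison, $|\overline g(x)-\overline g(x')|\le\varpi(|x-x'|)$ whenever $\nu_x=\nu_{x'}$.

Let $X$ be a countable dense subset of $\partial\Omega\setminus\Gamma$. Any sequence $\e\to0$ has a subsequence along which, almost surely, $v_x^\e\to\overline g(x)$ for all $x\in X$. Fix such an $\omega$ for which the conclusion of Theorem \ref{thm: CSW} also holds. The $u^\e$ are bounded and locally equicontinuous. Any limit point $u$ along the subsequence solves $\overline F(D^2u)=0$, and by \eqref{eqn: face}
$$ |u(z)-\overline g(x)|\le\varpi(r)+C\|g\|_\infty|z-x|/r $$
for $x\in X$, with $r$ and $z$ as above. By the density of $X$ and the continuity of $\overline g$ on each face, $u$ attains the data $\overline g$ continuously at every point of $\partial\Omega\setminus\Gamma$. So $u$ is the unique bounded solution $\overline u$ of \eqref{eqn: hom}. We have shown that every sequence has a subsequence along which $u^\e\to\overline u$ almost surely, which is convergence in probability.
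\end{proof}

\section{Failure of Homogenization in General Domains}\label{sec: counter}

In this section $\lambda<\Lambda$, and a solution means a bounded solution of $\mathcal P^+(D^2u)=0$. Solutions are superharmonic, and the equation is invariant under rigid motions and dilations. The map from boundary data to solutions is monotone, positively homogeneous and subadditive, and it commutes with adding constants.

\subsection{Prescribing the Tail}
Let $f$ be bounded and Lipschitz on $\R^n$, and let $v_{x,\nu}$ be the solution in $\{(y-x)\cdot\nu>0\}$ with data $f$. Following \cite{Fel}, we consider upper and lower tails. Put
$$ \mu^*_R(f,\nu)=\sup_{x\in\R^n}v_{x,\nu}(x+R\nu),\qquad \mu_{*,R}(f,\nu)=\inf_{x\in\R^n}v_{x,\nu}(x+R\nu). $$
By the maximum principle the first is nonincreasing in $R$ and the second is nondecreasing. Their limits $\mu^*(f,\nu)$ and $\mu_*(f,\nu)$ are unchanged if $f$ is dilated. For fixed $R$ both quantities are continuous in $\nu$, by rotation invariance and Lemma \ref{lem: barriers}(i). Hence $\mu^*$ is upper semicontinuous in $\nu$, and a strict upper bound for $\mu^*$ on a compact set of directions also holds there for $\mu_R^*$ when $R$ is large. The symmetric statements hold for $\mu_*$.

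\begin{lem}\label{lem: product}
Let $f_1,f_2\ge0$ be bounded and Lipschitz, let $\Theta\subset S^{n-1}$ be compact, and let $a_1,a_2>0$. If $\mu^*(f_i,\cdot)<a_i$ on $\Theta$ for $i=1,2$, then for all large $M$
$$ \mu^*(f_1(M\cdot)f_2,\cdot)<a_1a_2\quad\hbox{ on }\Theta. $$
The same holds for $\mu_*$ with all three inequalities reversed. Both statements also hold for the tails of the operator $\mathcal P^-$.
\end{lem}
\begin{proof}
Choose $R$ with $\mu_R^*(f_1,\cdot)\le a_1$ on $\Theta$. Let $v$ be the solution with data $f_1(M\cdot)f_2$ in a half-space with normal $\nu\in\Theta$, and let $x$ be a boundary point. On $B_{M^{-1/2}}(x)$ the data differ from $f_2(x)f_1(M\cdot)$ by $O(M^{-1/2})$. By homogeneity and Lemma \ref{lem: barriers}(i),
$$ v(x+R\nu/M)\le a_1f_2(x)+O(M^{-1/2}), $$
uniformly in $x$ and $\nu$. Comparison in the shifted half-space gives $\mu^*(f_1(M\cdot)f_2,\nu)\le a_1\mu^*(f_2,\nu)+O(M^{-1/2})$. This suffices, since $\max_\Theta\mu^*(f_2,\cdot)<a_2$. The other statements have the same proof, as subadditivity was not used.
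\end{proof}

A small difference between the tails in two sets of directions can be amplified.

\begin{lem}\label{lem: amplify}
Let $f$ be Lipschitz with $|f|\le1$, let $0<\eta<1$, and let $\Theta_0,\Theta_1\subset S^{n-1}$ be compact. Suppose that $\mu^*(f,\cdot)<-\eta$ on $\Theta_0$ and $\mu_*(f,\cdot)>\eta$ on $\Theta_1$. Put
$$ S=\sum_{i=1}^Nf(M_i\,\cdot),\qquad \phi=\min\{1,S_+\}. $$
Let $\delta>0$. If $N$ is large and each $M_i$ is large in terms of its predecessors, then $\mu^*(\phi,\cdot)<\delta$ on $\Theta_0$ and $\mu_*(\phi,\cdot)>1-\delta$ on $\Theta_1$.
\end{lem}
\begin{proof}
Let $\theta=\eta/2$ and $\rho=1-\eta^2/4$. The upper tail for $\mathcal P^-$ is $\mu^-(h,\nu)=-\mu_*(-h,\nu)$. Since $e^{\pm\theta f}\le1\pm\theta f+\theta^2$, we have $\mu^*(e^{\theta f},\cdot)<\rho$ on $\Theta_0$ and $\mu^-(e^{-\theta f},\cdot)<\rho$ on $\Theta_1$. By Lemma \ref{lem: product} and induction,
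$$ \mu^*(e^{\theta S},\cdot)<\rho^N\ \hbox{ on }\Theta_0,\qquad \mu^-(e^{-\theta S},\cdot)<\rho^N\ \hbox{ on }\Theta_1. $$
Now use $\phi\le e^{\theta S}$, $\ 1-\phi\le e^\theta e^{-\theta S}$ and $1-\mu_*(\phi,\cdot)=\mu^-(1-\phi,\cdot)$.
\end{proof}

Let $\chi:\R\to\R$ be Lipschitz and $2\pi$-periodic. The solution in $P$ with data $\chi(y_1)$ depends only on $(y_1,y_n)$ and is periodic in $y_1$. By the interior H\"older estimate and the maximum principle, it converges uniformly as $y_n\to\infty$ to a constant $\langle\chi\rangle$. By invariance, the tail is also $\langle\chi\rangle$ for the data $\chi(a+e\cdot y)$ on any hyperplane which is not orthogonal to $e\neq0$.

\begin{lem}\label{lem: thin}
For every $\delta>0$ there is an even, Lipschitz, $2\pi$-periodic $\chi:\R\to[0,1]$ such that $\langle\chi\rangle>1-\delta$, $\ \chi(t)\chi(t+\pi)=0$, and the support of $\chi$ fills a fraction less than $\delta$ of a period.
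\end{lem}
\begin{proof}
Let $v$ be the solution in $P$ with data $\cos y_1$. The function $h=e^{-y_n}\cos y_1$ satisfies $\mathcal P^+(D^2h)=(\Lambda-\lambda)e^{-y_n}>0$, so $v\ge h$ and $v\not\equiv h$. The horizontal mean of $v$ is therefore positive at some height. It is bounded and concave in $y_n$, hence nondecreasing. So $\gamma_0:=\langle\cos\rangle>0$. A similar example appears in \cite{Fel}.

Apply Lemma \ref{lem: amplify} with $f=\frac12(\cos y_1-\frac{\gamma_0}2)$, $\eta=\gamma_0/5$, $\Theta_1=\{e_n\}$, $\Theta_0=\emptyset$ and odd integers $M_i$. Let $\chi(y_1)=\phi(y)$. The mean of $f$ over a period is $-\gamma_0/4<-\eta$, so the mean of $e^{\theta f}$ is less than $\rho$. If the $M_i$ grow fast enough, the mean of $e^{\theta S}$ is less than $\rho^N$. This bounds the fraction of a period on which $S\ge0$. Finally $S(t)+S(t+\pi)=-N\gamma_0/2<0$.
\end{proof}

\begin{lem}\label{lem: prescribe}
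Let $\Theta\subset\Theta'\subset S^{n-1}$, with $\Theta$ compact and $\Theta'=-\Theta'$ open and proper. For every $\delta>0$ there is a Lipschitz $\phi:\R^n\to[0,1]$ with $\mu_*(\phi,\cdot)>1-\delta$ on $\Theta$ and $\mu^*(\phi,\cdot)<\delta$ on $S^{n-1}\setminus\Theta'$.
\end{lem}
\begin{proof}
Fix a Lipschitz $2\pi$-periodic $\xi:\R\to[0,1]$ with $\xi=1$ on $[0,\pi]$ and $\xi\not\equiv1$. The strong maximum principle and periodicity give $\langle\xi\rangle<1$. Choose $\chi$ from Lemma \ref{lem: thin} and $a$ with $\langle\xi\rangle<a<\langle\chi\rangle$. For $\nu'\ne\pm\nu$ let
$$ f(y)=\chi(y\cdot\nu')\,\xi(y\cdot\nu)+\chi(y\cdot\nu'+\pi)\,\xi(y\cdot\nu+\pi)-a. $$
On a hyperplane normal to $\nu$, one of the two factors $\xi$ equals $1$. On a hyperplane normal to $\nu'$, one of the two factors $\chi$ vanishes. Hence $|f|\le1$ and
$$ \mu_*(f,\nu)\ge\langle\chi\rangle-a>0>\langle\xi\rangle-a\ge\mu^*(f,\nu'). $$

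By semicontinuity and compactness there are $\eta>0$, closed caps $U_1,\dots,U_p$ covering $\Theta$, for each $i$ closed caps $U_{i1},\dots,U_{iq}$ covering $S^{n-1}\setminus\Theta'$, and functions $f_{il}$ of the above form with $\mu_*(f_{il},\cdot)>\eta$ on $U_i$ and $\mu^*(f_{il},\cdot)<-\eta$ on $U_{il}$. For any $\sigma\in(0,1)$, Lemma \ref{lem: amplify} gives functions $\phi_{il}$ with values in $[0,1]$ such that $\mu_*(\phi_{il},\cdot)>1-\sigma$ on $U_i$ and $\mu^*(\phi_{il},\cdot)<\sigma$ on $U_{il}$. Put
$$ \phi=\max_{i\le p}\ \prod_{l\le q}\phi_{il}(M_{il}\,\cdot). $$
For suitable $M_{il}$, Lemma \ref{lem: product} gives $\mu_*(\phi,\cdot)>(1-\sigma)^q$ on $\Theta$. Each product is bounded by each of its factors, so subadditivity gives $\mu^*(\phi,\cdot)<p\sigma$ outside $\Theta'$. Since $p$ and $q$ do not depend on $\sigma$, we conclude by taking $\sigma$ small.
\end{proof}

\subsection{A Single Grain}
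Let $\mathcal C_j$ be the class of bounded convex $C^3$ domains whose principal curvatures lie in $[1/j,j]$ and whose second fundamental form has derivative bounded by $j$. This class is invariant under rigid motions, and every smooth, bounded, uniformly convex domain lies in $\mathcal C_j$ for all large $j$. Let $\Omega_d=\{x\in\Omega:\dist(x,\partial\Omega)>d\}$. If $\Omega\in\mathcal C_j$ and $d$ is small in terms of $j$, then $\Omega_d\in\mathcal C_{2j}$. Its boundary consists of the points $x+d\nu_x$, $x\in\partial\Omega$, and its inner normal there is $\nu_x$.

We will compare curved and flat boundaries as follows. Let $u$ and $v$ be solutions with values in $[0,1]$, in $D\subset P$ and in $P$ respectively, and let $v$ have Lipschitz data $g$. Suppose that $y_n\le\sigma\le1$ and $u(y)\ge g(y')-\sigma$ on $\partial D\cap B_r$. Lemma \ref{lem: barriers}(i), on balls of radius comparable to $y_n^{1/2}$, gives $v(y)\le g(y')+C_gy_n^{1/2}$, where $C_g$ depends on the Lipschitz constant of $g$. A second application gives
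\begin{equation}\label{eqn: flatten}
u\ge v-(C_g+1)\sigma^{1/2}-Cy_n/r\quad\hbox{ in } D\cap B_{r/2}.
\end{equation}

\begin{lem}\label{lem: grain}
Let $j\ge1$ and $0<\delta<1$. There are a $\frac12$-Lipschitz function $\phi:\R^n\to[0,1]$, an open set $\Theta'\subset S^{n-1}$ of normalized measure less than $\delta$, and $\e_0>0$ such that:
\begin{enumerate}[(i)]
\item $\mu^*(\phi,\cdot)<\delta$ on $S^{n-1}\setminus\Theta'$;
\item for all $\Omega\in\mathcal C_j$ and $\e\le\e_0$, the solution $u^\e$ in $\Omega$ with data $\phi(x/\e)$ satisfies $u^\e\ge1-2\delta$ in $\Omega_{1/j}$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Take $\chi$ from Lemma \ref{lem: thin} with $\delta/2$ in place of $\delta$. For $\nu\in S^{n-1}$ put
$$ g_J(\nu)=\max\{\chi(J\nu\cdot e_1),\chi(J\nu\cdot e_2)\}. $$
Let $\Omega\in\mathcal C_{2j}$ and let $w$ be the solution in $\Omega$ with data $g_J(\nu_x)$. Given $x\in\partial\Omega$, choose $i\in\{1,2\}$ with $(\nu_x\cdot e_i)^2\le\frac12$. The tangential gradient $e$ of $z\mapsto\nu_z\cdot e_i$ at $x$ satisfies $\frac1{4j}\le|e|\le2j$. Dilate $\Omega$ by the factor $J$ about $x$. On bounded sets the new boundary is within $O(1/J)$ of the tangent plane, and the data are at least $\chi(a+e\cdot y)-O(1/J)$ for some constant $a$. These bounds are uniform in $x$ and $\Omega$.

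Since $\langle\chi\rangle>1-\delta/2$, \eqref{eqn: flatten} gives $R=R(j,\chi)$ such that $w(x+R\nu_x/J)\ge1-\delta$ for all $x$ and $\Omega$, once $J$ is large. By the maximum principle, for large $J$,
\begin{equation}\label{eqn: w}
w\ge1-\delta\ \hbox{ in }\Omega_{1/(2j)}\quad\hbox{ for every }\Omega\in\mathcal C_{2j}.
\end{equation}
Under normalized surface measure, $\nu\cdot e_i$ has an integrable density. So as $J\to\infty$ the measure of $\{\nu:J\nu\cdot e_i\in\operatorname{supp}\chi\}$ tends to the fraction of a period filled by $\operatorname{supp}\chi$. Fix $J$ so that \eqref{eqn: w} holds and the symmetric compact set $\Theta=\operatorname{supp}g_J$ has measure less than $\delta$.

\medskip

2. Choose a symmetric open $\Theta'\supset\Theta$ of measure less than $\delta$. Take $\phi$ from Lemma \ref{lem: prescribe} and dilate it so that it is $\frac12$-Lipschitz. Then (i) holds. Choose $R'$ with $\min_\Theta\mu_{*,R'}(\phi,\cdot)>1-\delta$. By \eqref{eqn: flatten}, applied after dilation by $1/\e$, there is $\e_0$ such that
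$$ u^\e(x+\e R'\nu_x)\ge1-\delta\quad\hbox{ whenever }\Omega\in\mathcal C_j,\ \e\le\e_0,\ x\in\partial\Omega,\ \nu_x\in\Theta. $$
As $u^\e\ge0$, it follows that $u^\e\ge(1-\delta)g_J(\nu)$ on $\partial\Omega_{\e R'}$. Decrease $\e_0$ so that $\Omega_{\e R'}\in\mathcal C_{2j}$ and $\e R'\le1/(2j)$. Then \eqref{eqn: w} gives $u^\e\ge(1-\delta)^2$ in $\Omega_{1/j}$.
\end{proof}

\subsection{Randomly Rotated Grains}
By Lemma \ref{lem: thin}, data supported on a set of small density can have a large tail. We now show that this does not happen if the set is chosen independently at a single scale. For $S\subset\partial P$ let $H[S]$ be the solution in $P$ with data $(1-\dist(\cdot,S))_+$. It is monotone and subadditive in $S$. There is a universal $\beta>0$ such that
\begin{equation}\label{eqn: decay}
H[S](y)\le C(l/y_n)^\beta\quad\hbox{ if $S$ is a cube of side } l\ge1.
\end{equation}
To see this, center $S$ at the origin and let $M(r)$ be the supremum of $H[S]$ outside $B_r$, for $r\ge Cl$. By Lemma \ref{lem: barriers}(i), $H[S]\le M(r)/2$ on the part of $\partial B_{2r}$ within $cr$ of $\partial P$. Harnack's inequality and the maximum principle then give $M(2r)\le(1-c)M(r)$.

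\begin{lem}\label{lem: sparse}
Let $b\ge2$ be an integer, $b_i=2^ib$, $l_0=1$ and $l_{i+1}=b_il_i$. Let $S$ be a union of unit lattice cubes of $\partial P$, chosen independently, each with probability at most $(2b)^{-2(n-1)}$. Then
$$ \limsup_{N\to\infty}\E\big[H[S](l_Ne_n)\big]\le Cb^{-\beta/n}. $$
\end{lem}
\begin{proof}
Call the cubes of the lattice $l_i\Z^{n-1}$ $i$-cubes. A $0$-cube is bad if it was chosen, and an $(i+1)$-cube is bad if it contains at least two bad $i$-cubes. The supremum $p_i$ of the probabilities that an $i$-cube is bad satisfies $p_{i+1}\le b_i^{2(n-1)}p_i^2$. By induction $p_i\le(2b_i)^{-2(n-1)}$. Let $S_i$ be the union of the bad $i$-cubes. Then
$$ H[S]\le\sum_{i<N}H[S_i\setminus S_{i+1}]+H[S_N]. $$

The set $S_i\setminus S_{i+1}$ meets each $(i+1)$-cube in at most one $i$-cube. Let $y_n=l_{i+1}$ and $D\ge2$. At most $CD^{n-1}$ of these $i$-cubes come within $Dl_{i+1}$ of $(y',0)$. Apply \eqref{eqn: decay} to each of them, and Lemma \ref{lem: barriers}(i) to the union of the others. With $D=2b_i^{\beta/n}$ we get
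$$ H[S_i\setminus S_{i+1}](y)\le CD^{n-1}b_i^{-\beta}+C/D\le Cb_i^{-\beta/n}. $$
By the maximum principle this bound persists for $y_n\ge l_{i+1}$. Its sum over $i$ is at most $Cb^{-\beta/n}$. In the same way $\E[H[S_N](l_Ne_n)]\le CD^{n-1}p_N+C/D$ for every $D\ge2$, so this term tends to zero.
\end{proof}

Fix $j\ge1$ and let $\phi,\Theta',\e_0$ be given by Lemma \ref{lem: grain}, with $\delta$ to be chosen. Let $\Pi_j$ be a Poisson process of points $(z,O)\in\R^n\times O(n)$ with intensity $j\,dz\,dO$, where $dO$ is the Haar probability measure. Let $\zeta(z)=\min\{1,(3-|z|)_+\}$. For $\ell\ge2$ define
\begin{equation}\label{eqn: psi j}
\psi_j(y)=\max_{(z,O)\in\Pi_j}\zeta(y/\ell-z)\,\phi\big(O(y-\ell z)\big).
\end{equation}
This field takes values in $[0,1]$. It is stationary, isotropic and $1$-Lipschitz, and it has a finite range of dependence. Its tail $\mu_j$ does not depend on the direction.

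\begin{lem}\label{lem: small tail}
There is a choice of $\delta\le1/j$ such that $\mu_j\le2^{-j}\delta_0$ for all sufficiently large $\ell$.
\end{lem}
\begin{proof}
Choose $R$ with $\mu_R^*(\phi,\cdot)\le\delta$ outside $\Theta'$. Let $v$ be the solution in $P$ with data $\psi_j$. For $i\in\Z^{n-1}\subset\partial P$ let
$$ X_i=\sum_{(z,O)\in\Pi_j,\ |z-i|<n+4}\big(\delta+1_{\Theta'}(Oe_n)\big),\qquad\hbox{ so that }\ \E[X_i]\le Cj\delta. $$
If $x\in\ell(i+[0,1]^{n-1})$, only the points in this sum affect $\psi_j$ on $B_\ell(x)$. The solution in $P$ with data $\phi(O(\cdot-\ell z))$ is at most $\mu^*_R(\phi,Oe_n)\le\delta+1_{\Theta'}(Oe_n)$ at height $R$. By subadditivity and Lemma \ref{lem: barriers}(i),
$$ v(x+Re_n)\le X_i+CR/\ell. $$
Let $S$ be the union of the unit cubes $i+[0,1)^{n-1}$ with $X_i>\delta^{1/2}$. Since $v\le1$, comparison gives
$$ v(\ell y+Re_n)\le\delta^{1/2}+CR/\ell+H[S](y)\quad\hbox{ in } P. $$
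Each cube belongs to $S$ with probability at most $Cj\delta^{1/2}$, and these events are independent within each residue class modulo $(2n+8)\Z^{n-1}$. Suppose that $Cj\delta^{1/2}\le(2b)^{-2(n-1)}$. Applying Lemma \ref{lem: sparse} to each class and summing, we obtain
$$ \mu_j\le\delta^{1/2}+CR/\ell+Cb^{-\beta/n}. $$
Choose first $b$ large, then $\delta$ small, which fixes $\phi$ and $R$, and then $\ell$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: counter}]
For each $j$ fix $\delta$ as in Lemma \ref{lem: small tail}, and let $\e_j$ be the corresponding $\e_0$ of Lemma \ref{lem: grain}. These numbers do not depend on $\ell$, and we may assume that they decrease to $0$. Define independent fields $\psi_j$ by \eqref{eqn: psi j}, with $\ell=\ell_j\ge j/\e_{j+1}$ so large that $\mu_j\le2^{-j}\delta_0$. With numbers $r_j\ge1$ to be chosen below, put
$$ \psi=\sup_j\psi_j,\qquad \widetilde\psi=\sup_j\psi_j(\cdot/r_j). $$
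Both fields are stationary, isotropic and $1$-Lipschitz. The translation action on a countable product of Poisson processes is mixing, so every direction is ergodic.

\medskip

(i) The fields $\max_{i\le j}\psi_i$ increase locally uniformly to $\psi$, so the corresponding solutions converge as well. By subadditivity, the solution with data $\psi$ is at most the sum of the solutions with data $\psi_j$. In a half-space, Remark \ref{rem: constant} gives $\E[v(s\nu)]\le\sum\mu_j\le\delta_0$ for every $s\in\N$. Hence $\overline\mu\le\delta_0$. The same argument applies to $\widetilde\psi$, since dilations do not change the $\mu_j$. The tails are independent of $\nu$ by isotropy. The statement about polyhedral domains is Theorem \ref{thm: poly}.

\medskip

(ii) With probability $1-e^{-j|B_1|}$, the process $\Pi_j$ has a point $(z,O)$ with $|z|\le1$. By the Borel-Cantelli lemma, almost surely this happens for all large $j$. In that case $\psi_j\ge\phi(O(\cdot-\ell_jz))$ on $B_{\ell_j}$. Let $\Omega$ be smooth, bounded and uniformly convex, and let $j$ be so large that $\Omega\in\mathcal C_j$ and $\overline\Omega\subset B_j$. For $\e_{j+1}\le\e\le\e_j$ we have $\overline\Omega/\e\subset B_{\ell_j}$. Apply Lemma \ref{lem: grain}(ii) to the domain $O(\Omega-\e\ell_jz)\in\mathcal C_j$. It shows that the solution in $\Omega$ with data $\psi_j(x/\e)$ is at least $1-2/j$ in $\Omega_{1/j}$. Therefore
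$$ 1-2/j\le u^\e\le1\ \hbox{ in }\Omega_{1/j}\quad\hbox{ for all }\e\in[\e_{j+1},\e_j], $$
which proves (ii).

\medskip

(iii) The proof of (ii) shows that, for the data $\widetilde\psi$ and any choice of the $r_j$, almost surely $u^\e(0)\to1$ along $\e=\e_j/r_j$.

Let $u_i^\e$ be the solution in the unit ball with data $\psi_i(x/(\e r_i))$. By Theorem \ref{thm: FKS}, $\E[u_i^\e(0)]\to\mu_i$ as $\e\to0$. Set $r_1=\sigma_0=1$. Given $r_1,\dots,r_j$, choose $0<\sigma_j\le\sigma_{j-1}/2$ such that
$$ \sum_{i\le j}\E[u_i^{\sigma_j}(0)]\le\sum_{i\le j}\mu_i+\frac1j, $$
and put $r_{j+1}=2^{j+1}/\sigma_j$. For $i>j$ we have $\sigma_jr_i\ge2^i$. Since $\psi_i$ is $1$-Lipschitz, it follows that $u_i^{\sigma_j}\le\psi_i(0)+2^{-i}$. Also $\E[\psi_i(0)]\le\mu_i$ by Remark \ref{rem: constant}. By subadditivity,
$$ \E[u^{\sigma_j}(0)]\le\sum_{i\ge1}\mu_i+\frac1j+2^{-j}\le\delta_0+\frac1j+2^{-j}. $$
Letting $j\to\infty$ completes the proof.
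\end{proof}

\end{document}
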